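\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\K{\mathbb K}\def\F{\mathbb F}\def\LL{\mathbb L}
\def\T{\mathcal T}\def\D{\mathcal D}\def\U{\mathcal U}
\def\La{\Lambda}\def\la{\lambda}\def\al{\alpha}\def\om{\omega}
\def\lt{\operatorname{lt}}\def\loc{\mathrm{loc}}\def\res{\mathrm{res}}
\def\le{\leqslant}\def\ge{\geqslant}

\title[A normal form for the Dehn twist]{The algebraic modular functor theorem in type $A_n$ via a normal form for the Dehn twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

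\begin{document}

\begin{abstract}
Schrader and Shapiro proved that cutting a marked surface along a simple closed curve identifies its quantum universal Laurent ring for $\mathrm{PGL}_{n+1}$ with a residue Laurent ring of the cut surface, equivariantly for the mapping class group. We give a short proof. The cutting map is the only homomorphism with prescribed leading terms that turns the Dehn twist into a monomial transformation. This characterization gives the intertwining of Baxter operators, and it reduces independence of all choices to a Laplace expansion on the classical moduli space. The proof uses no Whittaker functions, no Coulomb branches, and no mutation sequences between different isolating charts.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G=\mathrm{PGL}_N$ with $N=n+1\ge2$. To a marked surface $S$, Fock and Goncharov~\cite{FG06b,FG09a} attach the algebra $\LL_S$ of elements that are Laurent polynomials in every quantum cluster chart of the moduli space of decorated $G$-local systems. The mapping class group acts on it. They conjectured~\cite[\S6.2]{FG09a}, see also~\cite{GS19}, that these algebras behave like a modular functor when $S$ is cut along a simple closed curve $c$.

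Schrader and Shapiro~\cite{SS} proved the conjecture in a stronger form. The cut surface $S'$ has two new boundary circles $c_\pm$, identified by a map $\phi$. They equip these circles with twist coordinates, calling them \emph{tacked}, and define a \emph{residue universal Laurent ring} $\LL_{S';\phi}$. The centralizer $\Gamma_{S;c}$ of the Dehn twist along $c$ acts on both sides of their theorem.

\begin{maintheorem}
Let $c$ be an essential simple closed curve such that every component of $S'$ has a special point other than the tacks of $c_\pm$. Then there is a $\Gamma_{S;c}$-equivariant isomorphism of algebras
$$\eta_c\colon\LL_S\simeq\LL_{S';\phi}.$$
\end{maintheorem}

The proof in~\cite{SS} has two long parts. The first identifies the cluster algebra of the Toda chain with an algebra of difference operators. It uses the $q$-Whittaker transform and structure theorems for quantum unipotent cells~\cite{GY21} and for the affine Grassmannian~\cite{CW19}. The second shows that $\eta_c$ does not depend on the cylinder used to isolate $c$. It factors a change of cylinder through thirteen families of quivers, follows tropical variables through them, and diagonalizes bi-fundamental Baxter operators. The purpose of this paper is to replace both parts by arguments about leading terms.

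We now outline the proof. The skew field of $S'$ is graded by the degree in the twist coordinates, and the Dehn twist acts on different graded pieces by different multipliers. Hence a homomorphism that intertwines the two Dehn twists is determined by its leading terms (Lemma~\ref{lem:unique}). In Section~\ref{sec:charts} we construct charts adapted to $c$ and compute the leading terms of the classical gluing map. In Section~\ref{sec:local} we define $\eta_c$ on generators and find the image of the Toda algebra, using a Newton polygon. Section~\ref{sec:global} treats the remaining mutations. In Section~\ref{sec:change} we compare two arbitrary isolating cylinders directly: the two maps have the same leading terms at $q=1$, the Laurent phenomenon lifts this to all $q$, and so the maps coincide.

Several ingredients are known. Fenchel--Nielsen coordinates appear as limits under iterated Dehn twists in~\cite{GMN13,HN16}, and a similar limit is taken for the quantum $Q$-system in~\cite{DFK17}. Lemma~\ref{lem:unique} is Poincar\'e's uniqueness argument for normal forms. Lemma~\ref{lem:res} follows~\cite{GKV97}, \cite[\S6.2]{SS} and~\cite[\S2]{Kly26}, and generation by minuscule elements is an idea of~\cite{BFN18}. Lemma~\ref{lem:Q} is due to Di~Francesco and Kedem~\cite{DFK18}. The Baxter mutation sequence, and its use in Proposition~\ref{prop:handle}, come from~\cite{SS18,SS}. Lemma~\ref{lem:word} is a variant of a reduction attributed in~\cite[\S5.2]{SS} to Gekhtman. Degenerating mutations along a tropical point, and lifting classical identities by Laurentness, are ideas of Fock and Goncharov~\cite{FG16,FG09b}. All the lemmas just named are proved below.

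From~\cite{SS} we take the construction of the objects in the theorem, which is recalled in \S\ref{sec:atlas} and \S\ref{sec:target}. The reduced Laurent ring of $S'$ is described there in two ways, and we take as its definition the one used in their proof; see Remark~\ref{rem:def}. The surface $S$ may have punctures, boundary marked points and tacked circles. For $N=2$ we exclude the torus with a single tacked circle, which is outside the Fock--Goncharov conjecture and is also excluded in~\cite[\S8.4]{SS}. The once-punctured torus, set aside there for $N=2$, is covered here. We do not discuss the supplements in~\cite{SS} on $\mathrm{SL}_N$ and on curves that violate the hypothesis of the Main Theorem.

\section{Quantum cluster transformations}

In this section we fix conventions, which agree with~\cite{SS}, and record how leading terms behave under mutation.

\subsection{Quantum tori and mutations}
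A lattice $\La$ with a $\frac12\Z$-valued skew form has a quantum torus $\T(\La)$, with product $Y_mY_{m'}=q^{-(m,m')}Y_{m+m'}$ and skew field $\F(\La)$. The ground ring is $\Bbbk=\Z[q^{\pm1}]$, with $q^{1/2}$ adjoined if the form requires it, and $\K$ is its field of fractions. For a vector $e$ that pairs integrally with $\La$, put
$$\Psi_e=\prod_{j\ge0}(1+q^{2j+1}Y_e)^{-1},\qquad \mu_e(A)=\Psi_e^{-1}A\Psi_e .$$
With $r=(e,m)$ we have
\begin{equation}\label{eq:mu}
\mu_e(Y_m)=Y_m\prod_{j=1}^{r}(1+q^{1-2j}Y_e)\quad(r\ge0),\qquad
\mu_e(Y_m)=Y_m\prod_{j=1}^{-r}(1+q^{2j-1}Y_e)^{-1}\quad(r\le0).
\end{equation}
The pentagon identity reads $\Psi_a\Psi_b=\Psi_b\Psi_{a+b}\Psi_a$ for $(b,a)=1$.

We call $A\in\T(\La)$ \emph{$e$-Laurent} if $\mu_e(A)\in\T(\La)$. Write $A=\sum Y_mf_m(Y_e)$, with one term for each coset of $\Z e$. Then $A$ is $e$-Laurent if and only if
\begin{equation}\label{eq:div}
\prod_{j=1}^{r}(1+q^{2j-1}Y_e)\ \text{ divides }\ f_m\quad\text{whenever }(e,m)=-r<0 .
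\end{equation}

A seed is a basis of $\La$, some of whose vectors are declared mutable. Mutation at $e$ replaces $e$ by $-e$ and every other basis vector $e'$ by $e'+\max\{(e,e'),0\}\,e$. It acts on $\F(\La)$ by $\mu_e$.

\begin{theorem}[{\cite[Theorem 5.1]{BZ05}}]\label{thm:BZ}
An element of $\T(\La)$ stays in $\T(\La)$ under all sequences of mutations if and only if it is $e$-Laurent for every mutable vector $e$.
\end{theorem}

The full rank hypothesis of~\cite{BZ05} is met after embedding $\La$ in $\La\oplus\La^*$. In particular, $Y_m$ is universally Laurent if $(e,m)\ge0$ for all mutable $e$.

\subsection{Leading terms}
Let $\ell\colon\La\to\R$ be linear. The degree $\deg_\ell A$ is the largest value of $\ell$ on the exponents of $A$, and $\lt_\ell A$ is the sum of the terms where it is attained. Both extend to $\F(\La)$ by multiplicativity. An \emph{elementary transformation} is a composite of lattice isometries and maps $\mu_e^{\pm1}$.

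\begin{lemma}\label{lem:trop}
Given an elementary transformation $\theta$ and a functional $\ell$ on its source, there are a functional $\ell'$ on its target and an elementary transformation $\theta_\ell$ such that
$$\deg_{\ell'}\theta(A)=\deg_\ell A,\qquad \lt_{\ell'}\theta(A)=\theta_\ell(\lt_\ell A).$$
Only vectors $e$ of degree zero occur in $\theta_\ell$, so $\theta_\ell$ is an isometry if $\ell$ is injective. The same formulas, with the same $\ell'$, hold at $q=1$.
\end{lemma}

\begin{proof}
It suffices to treat $\theta=\mu_e$ and $A=Y_m$, using~\eqref{eq:mu}. If $\ell(e)<0$, take $\theta_\ell=\mathrm{id}$. If $\ell(e)=0$, take $\theta_\ell=\mu_e$. In both cases $\ell'=\ell$. If $\ell(e)>0$, take the isometry $m\mapsto m+(e,m)e$ and let $\ell'$ be the transport of $\ell$.
\end{proof}

\section{Cluster charts for isolating cylinders}\label{sec:charts}

In this section we construct a chart on $S$ and a chart on $S'$ that share one lattice, define $\LL_{S';\phi}$, and compare the two charts at $q=1$.

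\subsection{The cluster atlas}\label{sec:atlas}
We recall three features of the construction in~\cite{FG06a,FG06b,GS19} and, for tacked circles, in~\cite[\S4]{SS}.

(a) \emph{Charts.} There is a chart for each bicolored graph obtained from the graph of an ideal triangulation by square moves. Its lattice has a vector $\dot e_f$ for each face, with the form given by the dual quiver, and $n$ frozen vectors $e_{c',k}$ for each tacked circle $c'$. Replacing a puncture by a tacked circle only adds these frozen vectors. The vectors of interior faces are mutable, with one modification. If $f_1,\dots,f_k$ are the self-adjacent faces encircling a puncture or tacked circle, listed outwards, and $f_{k+1}$ is the next face, then $\dot e_{f_j}$ is replaced by $\dot e_{f_j}+\dots+\dot e_{f_{k+1}}$. Changes of chart are composites of mutations and of isometries that match the mutable vectors. A mapping class acts by transporting a chart and changing back.

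(b) \emph{Coordinates.} A face $f$ of the universal cover is labelled by a multiset $\sum d_iy_i$ of $N$ special points. It carries a minor $M_f$, the determinant of the first $d_i$ vectors of the decorated flags at the points $y_i$. At $q=1$ the $Y_m$ become monomials $X_m$ in birational coordinates on the moduli space $\mathcal P_S$. For an interior face, $X_{\dot e_f}=\prod_gM_g^{(g,f)}$, where $g$ runs over the neighbors of $f$ in the cover. If there are no punctures, then every $X_m$ is a monomial in the $K_2$-coordinates. These are the $M_f$, or $M_{f_j}/M_{f_{j-1}}$ in the self-adjacent case, together with eigenvalues at tacked circles. The exponent in $X_m$ of the coordinate attached to a basis vector $e$ is $(e,m)$ whenever $e$ or $m$ is mutable. Since the $X_e$ are algebraically independent, it follows that \emph{without punctures the functionals $(e,\cdot)$, $e$ mutable, are linearly independent.}

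(c) \emph{Amalgamation.} Let $C\subset S$ be a union of triangles, with its own lattice $\La_C$. The lattice of $S$ embeds isometrically in an orthogonal sum $\La_C\oplus\La_{\mathrm{out}}$, and $X_{m+m'}=X_mX_{m'}$. It is spanned by the vectors of $C$ other than the boundary faces, together with certain combinations of boundary faces and elements of $\La_{\mathrm{out}}$. These combinations, the lattice $\La_{\mathrm{out}}$ and the functions $X_{m'}$ depend only on the complement of $C$. For a tacked circle $c'$ outside $C$, recall that $e_{c',k}$ is a half-infinite sum of faces. We let the sum start at the special triangle of $c'$, which changes it by finitely many faces. Each complete passage of the sum through $C$ is then orthogonal to the interior faces of $C$.

\subsection{Reduction of cyclic words}
Lift a cylinder around $c$ to a strip with points $a_i$ on top and $b_j$ on the bottom. Draw $N$ horizontal lines, numbered upwards. They cut the strip into rows $0,\dots,N$. A letter $k\in\{1,\dots,N\}$ is a vertical edge across row $k$ with a white vertex on line $k$. A letter $\bar k$, $0\le k\le n$, is such an edge with a white vertex on line $k+1$. When the other end lies on a line, it is black. Cyclic words thus describe graphs on the cylinder, as in~\cite{FG06a}.

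A face in row $k$ is labelled by $k$ top points and $N-k$ bottom points. Along a vertical line, the top parts of the labels are the initial segments of a list of $N$ points. A letter $k<N$ transposes the entries $k,k+1$ of the list, and the letter $N$ replaces the last entry. A letter $k$ with faces $f,f'$ on its left and right contributes an arrow $f\to f'$, and half-arrows $f'\to g\to f$ for the adjacent faces $g$ in rows $k\pm1$. Barred letters behave in the same way after a rotation by $\pi$. We orient $c$ so that these rules agree with the orientation of $S$.

Distant letters commute, and so do $k$ and $\bar l$ for $k\ne l$. The shuffle $k\bar k\leftrightarrow\bar kk$ and the braid move $(k,k+1,k)\to(k+1,k,k+1)$ are square moves. The merge $(N,N)\to N$ contracts a white edge and re-expands it upwards. It does not change the chart, but it moves one face off the top line into a part of the graph that we call the \emph{cap}. The graph of a triangle $(a_0,a_1,b_0)$ has the word $\mathbf c_1\mathbf c_2\cdots\mathbf c_N$, where $\mathbf c_j=(N,N-1,\dots,j)$.

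\begin{lemma}\label{lem:word}
The cyclic word $\mathbf c_1\cdots\mathbf c_N$ can be reduced to $\mathbf c_1$ by merges and by braid moves at faces in rows $k\ge2$. If barred letters are present, the same moves can be made with shuffles in between.
\end{lemma}

\begin{proof}
Write the word as $\mathbf c_1\mathbf u$ and carry the last letter $k$ of $\mathbf u$ around the cylinder to the front, shuffling it past any barred letters. If $k<N$, one braid move gives $k\,\mathbf c_1\to\mathbf c_1\,(k+1)$. If $k=N$, a merge deletes it. Repeat until $\mathbf u$ is empty.
\end{proof}

Choose a triangulation of $S'$ in which each $c_\pm$ lies in an annulus $C_\pm$ formed by its special triangle and one more triangle. The hypothesis on $c$ guarantees that one exists. Number the lifts so that both special triangles have the same two tacks as vertices after gluing, and have $a_0$ and $b_0$ as third vertices. The graph in $C_+$ has the word $\mathbf c_1\cdots\mathbf c_N$, with $c_+$ in place of the bottom points and with the tack attached to line $1$. Apply Lemma~\ref{lem:word} in $C_+$ and its rotation in $C_-$. This gives a chart $Q'$. Each of the rows $k=1,\dots,n$ of $C_\pm$ now has a single face $\dot e^\pm_k$, and row $N$ has a single face $h_\pm$ next to line $N$.

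On $S$, replace $C_+\cup C_-$ by a cylinder $C$ of two triangles and make the same two sequences of moves. They produce the same two caps. Finally, shuffle to the word $(N,\dots,1,\bar n,\dots,\bar0)$. The labels are then
$$[i,j]_k=a_i+\dots+a_{i-k+1}+b_j+\dots+b_{j+N-k-1}.$$
Row $k$ has two faces $s_k$ and $t_k$, which precede and follow the letter $k$, and rows $N$ and $0$ have single faces $h_+$ and $h_-$. Shuffling the barred letters once around the cylinder changes $i-j$ by one, so we may arrange that $s_k=[0,0]_k$ and $t_k=[1,0]_k$. This gives a chart $Q$. We call $(Q,Q')$ an \emph{isolating pair}. It is determined by the triangulation of $S'$ and the ordering of $c_\pm$.

\subsection{The common lattice}
Let $\Pi$ consist of the vectors $p_\nu+x_\la$ with $\nu,\la\in\Z^N$, where $(p_\nu,x_\la)=\langle\nu,\la\rangle$ and $(p_\nu,p_{\nu'})=(x_\la,x_{\la'})=0$. We write $\al_k$ and $\om_k$ for the simple roots and fundamental weights of $\mathrm{GL}_N$, and $p_j$ for $p_{\epsilon_j}$.

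The \emph{reduced lattice} of $Q'$ is the orthogonal complement of the vectors $\dot e_k^++\dot e_k^-$, taken modulo these vectors. By~\cite[\S8.2]{SS}, it is spanned by the remaining vectors of $Q'$ and by twist vectors
\begin{equation}\label{eq:twist}
x_{\al_k}=e_{c_+,k}-e_{c_-,k}+r_k\,\dot e_k^+,
\end{equation}
which take the place of the $e_{c_\pm,k}$. The integers $r_k$ depend only on $k$. The twist vectors are orthogonal to each other and to the caps, and they satisfy $(\dot e^+_k,x_{\al_l})=\langle\al_k,\al_l\rangle$ and $(h_\pm,x_{\al_l})=\mp\delta_{ln}$.

\begin{prop}\label{prop:lattice}
Up to the conventions of Remark~\ref{rem:rank1}, the lattice of $Q$ and the reduced lattice of $Q'$ are both identified with one sublattice $\La$ of an orthogonal sum $\La_0\oplus\Pi$. It contains all $p_\al$ and $x_\al$, and its $x$-components lie in the root lattice. The mutable vectors of $Q$ are:
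\begin{enumerate}
\item the Toda vectors $s_k=-x_{\al_k}$ and $t_k=x_{\al_k}+p_{\al_k}$;
\item handles, of the form $z+p_N$ or $z-p_1$ with $z\in\La_0$ primitive;
\item some vectors of $\La_0$.
\end{enumerate}
Those of $Q'$ are the vectors in \textup{(3)}, together with $z+p_1,\dots,z+p_N$ for each handle $z+p_N$, and $z-p_1,\dots,z-p_N$ for each handle $z-p_1$.
\end{prop}

\begin{proof}
Adding the contributions of the letters in $Q$ gives
$$(s_k,t_l)=\langle\al_k,\al_l\rangle,\qquad (t_n,h_+)=(h_+,s_n)=(t_1,h_-)=(h_-,s_1)=1,$$
and no other arrows at $s_k,t_k$. In $Q'$ the contributions at $\dot e_k^\pm$ cancel, so these vectors are orthogonal to all faces. Adjoin to the faces of the caps two symbols $z_\pm$, which pair with the caps as $h_\pm$ do. On $S$, put $h_+=z_++p_N$ and $h_-=z_--p_1$, and use the formulas in (1). On $S'$, put $\dot e_k^\pm=\pm p_{\al_k}$ and $h_\pm=z_\pm\pm p_N$. Both assignments are isometries with the same image. By (a), the mutable vectors of $Q'$ in these rows are $\dot e^\pm_j+\dots+\dot e^\pm_n+h_\pm=z_\pm\pm p_j$. Now amalgamate with the outside by (c), and let $\La_0$ be the projection of $\La$ along $\Pi$.
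\end{proof}

\begin{remark}\label{rem:rank1}
For $N\ge3$ the $h_\pm$ are interior faces of $C$, and they are the only handles. For $N=2$ they lie on $\partial C$, and three things can happen.
\begin{enumerate}
\item[(i)] The face $h_\pm$ lies on $\partial S$. It is then frozen, and we regard both vectors $z_\pm\pm p_j$ as frozen, as the Weyl symmetry requires.
\item[(ii)] A component of $S'$ is a three-holed sphere, which meets only one of $c_\pm$. Rule (a) then produces a second handle on that side, and the seed $Q'$ lacks one of the two vectors associated with it. The missing vector is half the sum of the three Casimirs, so it is the same in all charts and is orthogonal to all mutable vectors. We count it as mutable in $Q'$. This has no effect on Weyl-invariant elements.
\item[(iii)] The surface $S$ is a once-punctured torus. Then $z=z_++z_-$ is central. The mutable vectors are $s_1,t_1,z-p_{\al_1}$ in $Q$, and $z,\ z\pm p_{\al_1}$ in $Q'$.
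\end{enumerate}
\end{remark}

Put $w^\nu=Y_{p_\nu}$ and $D^\la=Y_{x_\la}$, so that $D_iw_j=q^{2\delta_{ij}}w_jD_i$. Let $\D=\T(\Pi)$ and $\T=\T(\La_0)\otimes\D$, and let $\F$ be the skew field of $\T$. The \emph{weight} of a vector is its $x$-component $\la$. Fix $\rho\in\R^N$ with decreasing, $\mathbb Q$-linearly independent coordinates. Unless we say otherwise, $\deg$ and $\lt$ refer to the functional $\langle\rho,\la\rangle$. A leading term therefore has a single weight.

Let $\gamma$ be the isometry $x_\la\mapsto x_\la+p_\la$ that fixes $\La_0$ and all $p_\nu$. Then
\begin{equation}\label{eq:gamma}
\gamma(B)=q^{\langle\la,\la\rangle}w^\la B\qquad\text{for $B$ of weight $\la$.}
\end{equation}
Mutating $Q$ at all the $s_k$ replaces $[0,0]_k$ by $[2,0]_k$, which gives the image of the graph under a Dehn twist. The new Toda vectors are $-s_k$ and $t_k+2s_k$, and $\gamma$ sends them to $t_k$ and $s_k$. Hence
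$$\tau=\gamma\circ\mu_{s_1}\cdots\mu_{s_n}$$
is the action of a Dehn twist along $c$. Its handedness is the same for all isolating pairs.

\subsection{The residue Laurent ring}\label{sec:target}
The group $W=S_N$ permutes the $w_i$ and the $D_i$ and fixes $\La_0$. The subscript $\loc$ means that we invert all $1-q^{2k}w^\al$, for $k\in\Z$ and $\al$ a root. Let $\T_\res$ consist of the $W$-invariant elements $\sum f_\la D^\la\in\T_\loc$ such that, for all $\la$, $k$ and $\al>0$,
\begin{equation}\label{eq:res}
(1-q^{2k}w^\al)f_\la\quad\text{and}\quad f_\la+f_{\sigma_\al\la+k\al}\quad\text{are regular along }q^{2k}w^\al=1 .
\end{equation}
Here $\sigma_\al$ is the reflection in $\al$. Thus $\T_\res=\T(\La_0)\otimes\D_\res$, where $\D_\res$ is defined in the same way. For $e$ of weight zero, we call $B\in\T_\loc$ \emph{$e$-Laurent} if $\mu_e(B)\in\T_\loc$. Equivalently, $B$ becomes $e$-Laurent once its denominators are cleared.

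\begin{defn}[{\cite[\S\S8.2, 8.4]{SS}}]
The ring $\LL_{S';\phi}$ consists of the elements of $\T_\res\cap\F(\La)$ that are $e$-Laurent for all mutable vectors $e$ of $Q'$.
\end{defn}

\begin{remark}\label{rem:def}
In~\cite[\S8.1]{SS} the reduced Laurent ring is introduced as a subquotient of $\LL_{S'}$ and is then identified with the ring given by the one-step test in the reduced torus. Their proof uses the latter description. We adopt it as the definition and do not reprove the identification.

Our caps may differ from those of~\cite{SS}, but this does not affect the ring. The two charts share the cluster variables attached to the vectors $z_\pm\pm p_j$. Seeds that contain a given set of cluster variables form a connected subgraph of the exchange graph~\cite[\S6]{CL20}. So the two charts differ by mutations at vectors of $\La_0$. These commute with $W$, preserve~\eqref{eq:res}, and can be made in $Q$ at the same time. The results of Sections~\ref{sec:local} and~\ref{sec:global} apply to the mutated pair, with the same map $\eta$.
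\end{remark}

\subsection{The classical gluing map}
Let $Z\subset\mathcal P_{S'}$ be the locus where $X_{\dot e_k^+}X_{\dot e_k^-}=1$ for all $k$. At a generic point of $Z$, the decorated flags at the two tacks amount to eigenbases of the two monodromies. Matching these bases defines a rational map $\psi\colon Z\dashrightarrow\mathcal P_S$, which involves no triangulation. For $m\in\La$, write $X_m$ and $X'_m$ for the monomials of $Q$ and $Q'$.

\begin{lemma}\label{lem:classical}
Suppose that $S$ has no punctures, or that it is as in Remark~\ref{rem:rank1}\textup{(iii)}. For $m$ of weight $\la$,
$$\lt\psi^*X_m=\pm\kappa_\la(w)\,X'_m,$$
where the rational function $\kappa_\la$ is the same for all isolating pairs.
\end{lemma}

\begin{proof}
We ignore signs, and call a function of $w$ \emph{universal} if it does not depend on the pair. Work in the eigenbasis. The first vectors of the flags at $a_i$ and $b_j$ are $g^{-i}v$ and $g^{-j}y$, where $g=\mathrm{diag}(w_1,\dots,w_N)$ has determinant one.

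\emph{The chart $Q'$.} The minor in row $k$ of $C_+$ is $v_1\cdots v_k$ times a universal function. Shifting its top points by one step multiplies it by $w^{-\om_k}$. By (b) we get $X'_{\dot e_k^+}=w^{\al_k}$ and $X'_{h_+}=U_+w_N$, where $U_+$ is the contribution of the cap. Likewise $X'_{\dot e_k^-}=w^{-\al_k}$ and $X'_{h_-}=U_-w_N^{-1}$, so that $X'_{z_--p_1}=U_-w_1^{-1}$. Since $(z_\pm\pm p_j,x_\la)=\pm\la_j$, (b) also shows that $X'_{x_\la}$ is $\prod_j(v_j/y_j)^{\la_j}$ times a universal function.

\emph{The chart $Q$.} By the Laplace expansion, the minor $[i,j]_k$ has leading term
$$w^{(j-i)\om_k}\,v_1\cdots v_k\,y_{k+1}\cdots y_N$$
times a universal function depending only on $k$. Allowing $k=0,N$ for the faces $h_\mp$, we have
$$X_{s_k}=\frac{M_{t_{k-1}}M_{t_{k+1}}}{M_{t_k}^2},\quad X_{t_k}=\frac{M_{s_k}^2}{M_{s_{k-1}}M_{s_{k+1}}},\quad X_{h_+}=U_+\frac{M_{t_n}}{M_{s_n}},\quad X_{h_-}=U_-\frac{M_{t_1}}{M_{s_1}}.$$
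So the leading terms of $X_{s_k}X_{t_k}$, $X_{h_+}$ and $X_{h_-}$ are $w^{\al_k}$, $U_+w_N$ and $U_-w_1^{-1}$. That of $X_{s_k}$ is $(v/y)^{-\al_k}$ times a universal function. These agree with the values found for $Q'$. The coordinates of the caps and of the outside are the same functions on both surfaces.
\end{proof}

\section{The local gluing isomorphism}\label{sec:local}

Let $\U\subset\T$ be the algebra of elements that are Laurent for all the Toda vectors. In this section we construct a homomorphism $\eta\colon\F\to\F$ and show that $\eta(\U)=\T_\res$.

\subsection{Residue algebra}
The algebra $\D_\loc$ acts on functions of $w$ by $D^\la f=f(q^{2\la}w)$. For dominant $\la$ put
$$d_\la=\prod_{\al>0}\ \prod_{k=0}^{\langle\al,\la\rangle-1}(1-q^{-2k}w^{-\al})^{-1}.$$
Then $d_\la D^\la\cdot d_\nu D^\nu=d_{\la+\nu}D^{\la+\nu}$, and this rule defines $d_\la$ for all $\la$.

\begin{lemma}\label{lem:res}
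\begin{enumerate}
\item A $W$-invariant element of $\D_\loc$ lies in $\D_\res$ if and only if it preserves $\Bbbk[w^{\pm1}]^W$. In particular, $\D_\res$ is an algebra.
\item The leading term of an element of $\D_\res$ is $fd_\la D^\la$, where $\la$ is dominant and $f\in\Bbbk[w^{\pm1}]$ is invariant under the stabilizer $W_\la$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\pi=1-q^{2k}w^\al$ and put $\la'=\sigma_\al\la+k\al$.

(1) Consider the characters $\chi_\la(f)=f(q^{2\la}w)$ of $\Bbbk[w^{\pm1}]^W$. They satisfy $\chi_\la\equiv\chi_\nu$ modulo $\pi$ exactly when $\nu\in\{\la,\la'\}$. If $\la\ne\la'$, then $(\chi_\la-\chi_{\la'})/\pi$ reduces to a derivation at $\chi_\la$, which is nonzero on $w_1+\dots+w_N$. Distinct characters, together with at most one nonzero derivation at each, are linearly independent. So $\sum f_\la\chi_\la$ takes values regular along $\pi$ if and only if~\eqref{eq:res} holds.

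(2) Weyl invariance shows that $\la$ is dominant and that $f_\la$ is $W_\la$-invariant. By~\eqref{eq:res}, a pole of $f_\la$ along $\pi$ is simple and requires $\la'\ne\la$ and $f_{\la'}\ne0$. Then neither $\la'$ nor $\sigma_\al\la'=\la-k\al$ has larger degree than $\la$. Hence $0\le k<\langle\al,\la\rangle$.
\end{proof}

For $0\le k\le N$ and $m\in\Z$ put
$$R_{k,m}=\sum_{|I|=k}\ \prod_{i\in I}w_i^m\prod_{i\in I,\ j\notin I}\frac1{1-w_j/w_i}\ \prod_{i\in I}D_i .$$
This operator sends a symmetric polynomial to an antisymmetric one divided by the Vandermonde determinant, so it lies in $\D_\res$. Also $\gamma^m(R_{k,0})=q^{km}R_{k,m}$.

\begin{lemma}\label{lem:Q}
For $m,m'\in\{0,1\}$ we have $R_{k,m}R_{l,m'}=q^{2(m'-m)\min(k,l)}R_{l,m'}R_{k,m}$. For $0<k<N$ we have
$$q^{2k}R_{k,1}R_{k,-1}=R_{k,0}^2-R_{k-1,0}R_{k+1,0}.$$
\end{lemma}

\begin{proof}
In each relation the terms of top weight cancel. Suppose that the difference of the two sides has leading term $fd_\nu D^\nu$, so that $f$ is a Laurent polynomial. A product $R_{k,m}R_{l,m'}$ contributes to it one summand for each pair $(I,J)$ whose indicator vectors add up to $\nu$. Put $r=|I\setminus J|$ and $r'=|J\setminus I|$. Divide the summand by $d_\nu$, and let a single variable $w_u$ tend to $\infty$ or to $0$. Counting the factors that contain $w_u$, we find that the quotient behaves like the following power of $w_u$:
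$$\begin{array}{c|cccc}
&u\in I\setminus J&u\in J\setminus I&u\in I\cap J&u\notin I\cup J\\\hline
w_u\to\infty&m-r'&m'-r&m+m'&0\\
w_u\to0&m+r'&m'+r&m+m'&0
\end{array}$$
In the first relation $r,r'\ge1$, because $\nu$ is not the top weight. For $\nu_u=1$, the polynomial $f$ is then bounded as $w_u\to\infty$ and vanishes at $w_u=0$. So $f=0$.

Next, consider any combination of the three products in the second relation that has no term of weight $2\om_k$. Its leading weight is $\om_{k-j}+\om_{k+j}$ with $j\ge1$. By the table, the exponents of $w_u$ in $f$ lie in $[j-1,1-j]$ if $\nu_u=1$, and they are zero otherwise. So $j=1$ and $f$ is constant. It follows that $q^{2k}R_{k,1}R_{k,-1}-R_{k,0}^2$ is a constant multiple of $R_{k-1,0}R_{k+1,0}$. The Weyl character formula gives $R_{l,0}\cdot1=1$ and $R_{k,-1}\cdot1=0$, so the constant is $-1$.
\end{proof}

\subsection{The map $\eta$}
The monomials $V_{k,m}=\gamma^m(D^{\om_k})$, for $1\le k\le N$ and $m\in\{0,1\}$, generate $\D$ together with their inverses. For $B$ of weight $\la$, put
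$$\delta(B)=(-q)^{-\sum_i(i-1)\la_i}\,d_\la B .$$
This is an automorphism of the graded ring of homogeneous elements.

\begin{prop}\label{prop:eta}
There is a homomorphism $\eta\colon\F\to\F$ that is the identity on $\T(\La_0)$ and satisfies
$$\eta(V_{k,m})=(-q)^{-k(k-1)/2}\,q^{km}R_{k,m}\qquad(m=0,1).$$
It takes $W$-invariant values, maps $\F(\La)$ into itself, and satisfies
$$\lt\eta(A)=\delta(\lt A),\qquad\eta\tau=\gamma\eta .$$
\end{prop}

\begin{proof}
By Lemma~\ref{lem:Q}, the proposed images satisfy the same commutation relations as the $V_{k,m}$. Their leading terms are $\delta(V_{k,m})$. So $\eta$ is injective on $\T$, extends to $\F$, and has the stated leading terms. Each $V_{k,m}^{-1}\eta(V_{k,m})$ involves only the $w^\al$ and $D^\al$, so $\F(\La)$ is preserved.

By~\eqref{eq:mu} we have $\tau^{-1}(V_{k,1})=V_{k,0}$. For $k<N$ we also have $\tau^{-1}(V_{k,0})=V_{k,-1}(1+qD^{-\al_k})$, that is,
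$$q^{2k}\,V_{k,1}\,\tau^{-1}(V_{k,0})=V_{k,0}^2+qV_{k-1,0}V_{k+1,0}.$$
Apply $\eta$ and compare with the second relation of Lemma~\ref{lem:Q}. We obtain $\eta\tau^{-1}(V_{k,0})=\gamma^{-1}\eta(V_{k,0})$. For $k=N$ this is clear.
\end{proof}

\subsection{Uniqueness of the normal form}
In the next lemma $\La_1$ and $\La_2$ are sublattices of lattices of the form $\La_0\oplus\Pi$. We assume that each contains all $p_\al,x_\al$, and contains $p_\la$ whenever it has a vector of weight $\la$.

\begin{lemma}\label{lem:unique}
Let $\eta_1,\eta_2\colon\F(\La_1)\to\F(\La_2)$ be homomorphisms with $\eta_i\tau=\gamma\eta_i$. Suppose that
$$\lt\eta_1(A)=\lt\eta_2(A)=\varphi(\lt A),$$
where $\varphi$ is a degree-preserving isomorphism between the graded rings of homogeneous elements. Then $\eta_1=\eta_2$.
\end{lemma}

\begin{proof}
Suppose not. For $A\ne0$, put $\epsilon(A)=\deg(\eta_1A-\eta_2A)-\deg A<0$. We have $\epsilon(A^{-1})=\epsilon(A)$. For a product, $\epsilon$ is at most its maximum over the factors, and for a Laurent polynomial it is at most its maximum over the monomials. So $\epsilon$ attains a finite maximum $\epsilon_0<0$ at one of the generators.

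For $B=\varphi(\lt A)$, let $\partial B$ be the leading term of $\eta_1A-\eta_2A$ if $\epsilon(A)=\epsilon_0$, and zero otherwise. This depends only on $B$. It defines a nonzero derivation $\partial$ of the graded ring, which shifts degrees by $\epsilon_0$ and commutes with $\gamma$.

By~\eqref{eq:gamma}, a homogeneous element fixed by $\gamma$ has weight zero. So $\partial$ kills all elements of weight zero, including the $w^\la$. For $B$ of weight $\la$ we then get $\gamma(\partial B)=q^{\langle\la,\la\rangle}w^\la\,\partial B$. Thus $\partial B$ has weight $\la$, which forces $\partial B=0$. This is a contradiction.
\end{proof}

As a first application, let $*$ be the isometry that fixes $\La_0$ and acts on the indices of $p$ and $x$ by $(\nu_1,\dots,\nu_N)\mapsto(-\nu_N,\dots,-\nu_1)$. It sends $s_k,t_k$ to $s_{N-k},t_{N-k}$. It commutes with $\gamma$ and $\tau$, and with $\delta$ on weights in the root lattice. By Lemma~\ref{lem:unique},
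\begin{equation}\label{eq:star}
\eta*=*\eta\quad\text{on the skew field of vectors with weight in the root lattice.}
\end{equation}

\subsection{Baxter operators}
Let $z\in\La_0$ be primitive and pair integrally with $\La_0$. Define $u_1,\dots,u_{2N-1}$ to be
$$z+p_N,\quad z+p_N+s_n,\quad z+p_n,\quad\dots,\quad z+p_2+s_1,\quad z+p_1 .$$
The successive differences are $s_n,t_n,\dots,s_1,t_1$. Put
$$\beta_z=\mu_{u_{2N-1}}\circ\dots\circ\mu_{u_1},\qquad\beta'_z=\mu_{z+p_1}\circ\dots\circ\mu_{z+p_N}.$$

\begin{prop}\label{prop:baxter}
If $A\in\U$ is $u_1$-Laurent, then $\beta_z(A)\in\U$. Moreover, $\eta\beta_z=\beta'_z\eta$.
\end{prop}

\begin{proof}
Start from a seed whose mutable vectors are the $s_k$, the $t_k$ and $u_1$. Inductively, at step $i$ the vector $u_i$ is mutable. It pairs positively with only two mutable vectors, namely $-u_{i-1}$ and $u_{i+1}-u_i$ when they exist, and both pairings equal $1$. So the mutation at $u_i$ creates $u_{i+1}$ and restores the Toda vector $u_i-u_{i-1}$. After the last step all Toda vectors are restored. The first claim follows from Theorem~\ref{thm:BZ}.

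Put $\mathbf Q=\Psi_{u_1}\cdots\Psi_{u_{2N-1}}$ and $\mathbf E=\Psi_{s_1}\cdots\Psi_{s_n}$. Two applications of the pentagon identity give
$$\Psi_{z+p_{j+1}}\Psi_{z+p_{j+1}+s_j}\Psi_{z+p_j}\cdot\Psi_{s_j}=\Psi_{s_j}\cdot\Psi_{z+p_{j+1}}\Psi_{z+p_j+s_j}\Psi_{z+p_j}.$$
Use this to move $\Psi_{s_1},\dots,\Psi_{s_n}$, in that order, from the right of $\mathbf Q$ to its left. At each stage $\Psi_{s_j}$ commutes with all the other factors. Since $\gamma(p_j+s_j)=p_{j+1}+s_j$, the result is $\mathbf Q\mathbf E=\mathbf E\,\gamma^{-1}(\mathbf Q)$. Hence $\beta_z$ commutes with $\tau$.

Clearly $\beta'_z$ commutes with $\gamma$ and $\delta$. The vectors $u_{2i}$ have negative degree, so $\lt\beta_z(A)=\beta'_z(\lt A)$. Now apply Lemma~\ref{lem:unique} to $\eta\beta_z$ and $\beta'_z\eta$.
\end{proof}

Take $\La_0=\Z z\oplus\Z\zeta$ with $(z,\zeta)=1$. Then $\beta_z(Y_\zeta)\in\U$, and its image under $\eta$ is $Y_\zeta\prod_j(1+q^{-1}Y_zw_j)$. Taking coefficients, we obtain elements $H_1,\dots,H_N\in\U\cap\D$ whose images $\eta(H_k)$ are the elementary symmetric polynomials in $w$.

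\subsection{The Toda algebra}

\begin{lemma}\label{lem:newton}
The leading term of any $A\in\U\cap\D$ is $f(w)D^\la$, where $\la$ is dominant and $f$ is $W_\la$-invariant.
\end{lemma}

\begin{proof}
Fix $k$, and put $s=s_k$, $t=t_k$ and $l=\langle\la,\al_k\rangle$. Being $s$- and $t$-Laurent is a separate condition on each coset of $\Z s+\Z t$. Let $B$ be the part of $A$ in a coset that contains a leading monomial. Plot the exponents $m$ of $B$ in the coordinates $\xi=(s,m)$ and $\xi'=(t,m)$. They satisfy $\xi+\xi'=(p_{\al_k},m)\le l$. Adding $s$ or $t$ to $m$ changes only $\xi'$ or only $\xi$, respectively, and changes it by $2$.

Let $-r$ and $-r'$ be the least values of $\xi$ and $\xi'$. On the line $\xi=-r$ we have $\xi'\le l+r$. By~\eqref{eq:div}, the values of $\xi'$ on this line span an interval of length at least $2r$. Hence $-r'\le l-r$. Symmetrically $-r\le l-r'$, and so $l\ge0$.

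Now suppose that $l=0$. Then $r=r'\ge0$, and the corner $(-r,-r)$ is an exponent of $B$. The element $H=Y_{p_k}+Y_{p_{k+1}}+Y_{p_{k+1}+s}$ is $s$- and $t$-Laurent, with exponents $(1,-1)$, $(-1,1)$ and $(-1,-1)$. We can remove the corner by subtracting a multiple of $Y_mH^r$ with $(s,m)=(t,m)=0$. By what we have just shown, this lowers $r$. So $B$ is a combination of such elements. Their leading terms $Y_m(w_k+w_{k+1})^r$ are symmetric in $w_k$ and $w_{k+1}$.
\end{proof}

\begin{theorem}\label{thm:local}
We have $\eta(\U)=\T_\res$.
\end{theorem}

\begin{proof}
Both algebras are obtained from subalgebras of $\D_\loc$ by tensoring with $\T(\La_0)$, so we may take $\La_0=0$. We first work over $\K$. Let $\mathcal A$ be generated by the $D^{\om_k}$, the $H_k$, and the inverses of $D^{\om_N}$ and $H_N$. Then $\mathcal A\subset\K\,\U$ and $\eta(\mathcal A)\subset\K\D_\res$.

We claim that every $fD^\la$ as in Lemma~\ref{lem:newton} is a leading term of $\mathcal A$. Write $\la=\om_{k_1}+\dots+\om_{k_r}+j\om_N$, with partial sums $\nu_0=0,\nu_1,\dots,\nu_r$. Insert polynomials in the $H_k$ and $H_N^{-1}$ between the factors $D^{\om_{k_i}}$. The leading coefficients of the resulting products span an algebra. For every $m$ and $i$, this algebra contains the power sum $\sum_u(q^{2\nu_i}w)_u^m$. The difference of two consecutive such sums involves exactly the variables $w_1,\dots,w_{k_i}$. So a triangular change of basis produces the power sums of each block of variables permuted by $W_\la$. These generate $\K[w^{\pm1}]^{W_\la}$, and the claim follows.

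By Lemmas~\ref{lem:newton} and~\ref{lem:res}, we can therefore lower the degree of any element of $\K\,\U$ by subtracting an element of $\mathcal A$, and that of any element of $\K\D_\res$ by subtracting an element of $\eta(\mathcal A)$. All these algebras are graded by $\sum\la_i$. Only finitely many dominant weights with a given sum have degree below a given bound. So the process stops, and $\K\,\U=\mathcal A$ and $\K\D_\res=\eta(\mathcal A)$.

It remains to compare the integral forms $\U=\K\,\U\cap\D$ and $\D_\res=\K\D_\res\cap\D_\loc$. The leading coefficients of the $\eta(V_{k,m})$ are units of $\Bbbk[w^{\pm1}]_\loc$. So for $A\in\D$, the expansion of $\eta(A)$ in decreasing degrees has all its coefficients in this ring. Conversely, suppose that $A\in\K\D$ and that $\eta(A)$ has such an expansion. Then $\lt A\in\D$ by Gauss's lemma. Subtracting $\lt A$ and repeating, we find that $A\in\D$.
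\end{proof}

\section{Gluing for Laurent rings}\label{sec:global}

In this section we match the remaining Laurent conditions on the two sides.

\begin{prop}\label{prop:handle}
An element $A\in\U$ is $(z+p_N)$-Laurent if and only if $\eta(A)$ is $(z+p_j)$-Laurent for all $j$.
\end{prop}

\begin{proof}
Group the monomials of $\eta(A)$ by cosets of the isotropic lattice spanned by $z$ and the $p_j$. On each coset, $\mu_{z+p_j}$ multiplies by a rational function of $Y_zw_j$, whose numerator and denominator are coprime to those for other $j$. So the second condition is equivalent to $\beta'_z\eta(A)\in\T_\loc$. If $A$ is $(z+p_N)$-Laurent, this holds by Proposition~\ref{prop:baxter} and Theorem~\ref{thm:local}.

Conversely, suppose that $\beta'_z\eta(A)\in\T_\loc$. The map $\beta'_z$ is conjugation by a power series in $Y_z$ whose coefficients are symmetric polynomials in $w$ over $\K$. So it preserves Weyl invariance and~\eqref{eq:res}, term by term. Hence $\eta\beta_z(A)=\beta'_z\eta(A)\in\T_\res$, and $\beta_z(A)\in\U$ by Theorem~\ref{thm:local}.

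Now grade $\T$ by a functional that vanishes on $u_1$ and equals $1$ on the Toda vectors. It is positive on $u_i$ for $i\ge2$. Therefore
$$\mu_{u_1}(A)=\mu_{u_2}^{-1}\circ\dots\circ\mu_{u_{2N-1}}^{-1}(\beta_zA)$$
expands as a series in increasing degrees whose components are Laurent polynomials. These components are the images under $\mu_{u_1}$ of the finitely many components of $A$. So $A$ is $u_1$-Laurent.
\end{proof}

\begin{theorem}\label{thm:global}
For every isolating pair, $\eta$ restricts to an isomorphism $\LL_S\simeq\LL_{S';\phi}$.
\end{theorem}

\begin{proof}
The map $\eta\colon\U\to\T_\res$ preserves the grading by $(\La_0\oplus\Pi)/\langle p_\al,x_\al\rangle$. So it identifies $\U\cap\T(\La)$ with $\T_\res\cap\F(\La)$. By Theorem~\ref{thm:BZ}, it remains to match the conditions for the vectors (2) and (3) of Proposition~\ref{prop:lattice}. For $e\in\La_0$, the maps $\mu_e$ and $\eta$ act on different tensor factors, so $A$ is $e$-Laurent if and only if $\eta(A)$ is. Handles $z+p_N$ are covered by Proposition~\ref{prop:handle}. Handles $z-p_1$ reduce to these by~\eqref{eq:star}.

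This leaves the torus of Remark~\ref{rem:rank1}(iii). Put $h=z-p_{\al_1}$. The condition for the central vector $z$ is empty, and for $W$-invariant elements the conditions for $z\pm p_{\al_1}$ are equivalent. So we must show that $A\in\U$ is $h$-Laurent if and only if $\eta(A)$ is. This is a separate condition in each weight $\la$. It is empty if $l=\la_1-\la_2\le0$. Otherwise, by~\eqref{eq:div}, it says that the component is a left multiple of $L^l$, where $L=D_1(1+qY_h)$.

The symmetrization of $\delta(L)$ is a combination of $R_{1,0}$ and $Y_zw_1w_2R_{1,-2}$. So it equals $\eta(M)$ for some $M\in\U$ with $\lt M=L$. The elements $M$, $H_1$, $H_2^{\pm1}$, $D^{\pm\om_2}$, $Y_z^{\pm1}$ and their images under $\eta$ are $h$-Laurent, because their lower components have $l<0$. As in the proof of Theorem~\ref{thm:local}, the $\K$-algebra they generate realizes every leading term allowed by Lemma~\ref{lem:newton} and by divisibility by $L^l$. The same induction shows that each of the two conditions holds exactly when $A$ lies in this algebra.
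\end{proof}

\section{Changing an isolating cylinder}\label{sec:change}

In this section we show that $\eta$ does not depend on the isolating pair, and we deduce equivariance. Let $(Q_1,Q_1')$ and $(Q_2,Q_2')$ be isolating pairs for the same ordering of $c_\pm$, with lattices $\La_i$ and maps $\eta_i$. Let
$$\mu,\mu'\colon\F(\La_1)\to\F(\La_2)$$
be the changes of chart on $S$ and on $S'$. The elements $w^\al$ are Casimirs of the two new holes of $S'$. So $\mu'$ fixes them, preserves weights, and involves only vectors of weight zero. In particular, $\mu'$ commutes with $\gamma$ and $\delta$. Also $\mu\tau=\tau\mu$, since $\tau$ is the same Dehn twist in both charts.

\begin{theorem}\label{thm:coherence}
We have $\eta_2\mu=\mu'\eta_1$.
\end{theorem}

\begin{proof}
Except in the case of Remark~\ref{rem:rank1}(iii), replace every puncture by a tacked circle, inserting its special triangle outside the annuli $C_\pm$. This only enlarges the lattices, and the four maps for the new surface restrict to the old ones. So we may assume that Lemma~\ref{lem:classical} applies.

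\emph{Step 1: the classical comparison.} Apply Lemma~\ref{lem:trop} to $\mu$ and the degree functional on $\La_1$. We get a functional $\ell'$ on $\La_2$ and an elementary transformation $\bar\mu$. At $q=1$, both $\mu$ and $\mu'$ are changes of coordinates, so they commute with $\psi^*$. By Lemma~\ref{lem:classical}, $\psi^*$ preserves degrees in each of the two pairs. Hence $\ell'$ is the degree functional on $\La_2$, and
$$\lt\mu(A)=\bar\mu(\lt A)$$
for all $q$. Now compare leading terms at $q=1$. The factors $\kappa_\la(w)$ are the same in both pairs and are fixed by $\mu'$, so they cancel. This leaves $\bar\mu=\varepsilon_2\mu'\varepsilon_1$ at $q=1$, where each $\varepsilon_i$ changes the signs of some coordinates.

Put $\theta=\bar\mu\circ\mu'^{-1}$. This is an elementary automorphism of $\F(\La_2)$. It preserves weights and involves only vectors of weight zero. Sign changes do not affect leading exponents, so Lemma~\ref{lem:trop} gives
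\begin{equation}\label{eq:vertices}
\lt_\xi\theta(Y_m)=Y_m\qquad\text{for all $m$ and all injective functionals }\xi .
\end{equation}
Thus $\theta(Y_m)=Y_m$ whenever $\theta(Y_m)$ is a Laurent polynomial, because every vertex of its Newton polytope is $m$. In particular $\theta$ fixes $w^\al$, which is fixed by every $\mu_e$ with $e$ of weight zero.

We will show that $\theta=\mathrm{id}$. In the case of Remark~\ref{rem:rank1}(iii), any two isolating pairs differ by Dehn twists along $c$ and $c_\pm$. Then $\theta$ is an isometry, and we may pass to Step 4. From now on $S$ has no punctures.

\emph{Step 2: Laurentness up to a denominator.} Let $m\in\La_2$ pair positively with all mutable vectors of $Q_2$. By \S\ref{sec:atlas}(b), such $m$ are the lattice points of a nonempty open cone, so they generate $\La_2$. The weight $\la$ of $m$ is strictly dominant, since $\langle\al_k,\la\rangle=(s_k+t_k,m)$. By Proposition~\ref{prop:lattice}, $m$ therefore pairs positively with the mutable vectors of $Q'_2$ as well.

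A lift of $Y_m$ to the unreduced torus of $Q'_2$ is thus universally Laurent. Hence $B=\mu'^{-1}(Y_m)$ is a Laurent polynomial of weight $\la$ that is $e$-Laurent for all mutable vectors $e$ of $Q_1'$. This includes the extra vector of Remark~\ref{rem:rank1}(ii), whose pairing with every exponent of $B$ equals its pairing with $m$.

The set of these vectors is $W$-stable. So the sum $\sum_{\sigma\in W}\sigma(B)$, which has no poles, lies in the residue Laurent ring of $Q'_1$. Its leading term is $B$. By Theorem~\ref{thm:global}, it equals $\eta_1(A)$ for some $A\in\LL_S$, and $\lt A$ is a unit multiple of $d_\la^{-1}B$. Since $A$ is universally Laurent, $\mu(A)$ is a Laurent polynomial, and so is its leading term $\bar\mu(\lt A)$. We conclude that
$$d_\la^{-1}\,\theta(Y_m)\in\T(\La_2).$$

\emph{Step 3: removing the denominator.} The polynomial $d_\la^{-1}$ is a product of distinct primes $\pi=1-q^{2k}w^\al$. Each is central in the torus of weight zero, and the quotient by it is a domain. So $\pi$ defines a valuation $v_\pi$ on elements of weight zero. Extend it to homogeneous elements by $v_\pi(aY_{m'})=v_\pi(a)$. The factors $1+q^{2j+1}Y_e$ in~\eqref{eq:mu} are nonzero modulo $\pi$. Hence $\mu_e^{\pm1}$ preserves $v_\pi$ when $e$ has weight zero, and so does $\theta$.

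Thus $v_\pi(\theta(Y_m))=0$ for each $\pi$, which means that the Laurent polynomial of Step 2 is divisible by $d_\la^{-1}$. So $\theta(Y_m)$ is a Laurent polynomial, and it equals $Y_m$ by~\eqref{eq:vertices}. As these $m$ generate $\La_2$, we get $\theta=\mathrm{id}$.

\emph{Step 4: conclusion.} We now have $\bar\mu=\mu'$. So $\eta_2\mu$ and $\mu'\eta_1$ have the same leading terms, given by $\delta\mu'$. Both intertwine $\tau$ with $\gamma$. By Lemma~\ref{lem:unique}, they are equal.
\end{proof}

Theorems~\ref{thm:global} and~\ref{thm:coherence} show that $\LL_{S';\phi}$ and $\eta$ do not depend on the isolating pair. We denote the resulting isomorphism by $\eta_c$.

\begin{proof}[Proof of the Main Theorem]
Only equivariance remains. Every element of $\Gamma_{S;c}$ is induced by a mapping class $g$ of $S'$ compatible with $\phi$. Suppose first that $g$ preserves each of $c_\pm$. It carries an isolating pair to another one, and transport of charts along $g$ intertwines the corresponding maps $\eta$ by construction. Theorem~\ref{thm:coherence} then gives $\eta_cg=g\eta_c$.

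Now suppose that $g$ exchanges $c_+$ and $c_-$. The same reasoning gives $\eta_c^{\mathrm{op}}g=g\eta_c$, where $\eta_c^{\mathrm{op}}$ is constructed from the opposite ordering. Reversing the ordering leaves $Q'$ unchanged, and it changes $Q$ at most by a power of the Dehn twist, which comes from renumbering the lifts. It changes the identification of the lattice of $Q$ with $\La$ by $*$. By~\eqref{eq:twist}, it changes that of $Q'$ by $(p,x)\mapsto(-p,-x)$, which is $*$ followed by an element of $W$. Since $\eta$ commutes with $*$ and takes $W$-invariant values, we get $\eta_c^{\mathrm{op}}=\gamma^r\eta_c$ for some integer $r$.

Thus $g\eta_c=\gamma^r\eta_cg$. The map $g$ negates weights and inverts the $w^\al$, so it commutes with $\gamma$ by~\eqref{eq:gamma}. It follows that $g^2\eta_c=\gamma^{2r}\eta_cg^2$. But $g^2$ preserves each of $c_\pm$, so $\gamma^{2r}\eta_c=\eta_c$ by the first case. Hence $r=0$.
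\end{proof}

\end{document}
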